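\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\Perf}{\operatorname{Perf}}
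\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chhp}{\mathrm{ch}_{\mathrm{HP}}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pH}{{}^{p}\!H}

\begin{document}
\title[Standard conjecture D for reductive groups]{Standard conjecture D for matrix factorizations equivariant under a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the non-commutative standard conjecture D for matrix factorizations on any GIT quotient stack of a smooth complex affine variety by a reductive group, whenever the Euler pairing is defined. The group may be infinite and the singularities need not be isolated.
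\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's standard conjecture D predicts that a numerically trivial algebraic cycle on a smooth projective complex variety is homologically trivial. By the Riemann--Roch theorem, this says that a $K$-theory class in the kernel of the Euler pairing has vanishing Chern character. The conjecture is known in dimension at most four and for abelian varieties \cite{Lie}, and it is open in general.

The second formulation makes sense for dg categories, with periodic cyclic homology in the role of cohomology; see Marcolli and Tabuada \cite{MT}. Brown and Walker \cite{BW} proved it for matrix factorizations of an isolated hypersurface singularity. B.~Kim and T.~Kim \cite{KK} extended their theorem to factorizations equivariant under a finite linear group. Both proofs use that the Milnor fibre has reduced cohomology in a single degree, where a polarization is definite on Chern characters. We remove both the finiteness of the group and the isolatedness of the singularity. Our assumptions are the following.
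\begin{enumerate}[label=(\roman*)]
\item\label{as1} $G$ is a complex reductive group, possibly disconnected, acting on a smooth affine variety $U=\Spec Q$, and $U^{ss}$ is the semistable locus of a $G$-equivariant line bundle $\theta$.
\item\label{as2} $f\in Q^G$ is non-constant on every component of $U$, and the singular locus of the hypersurface $\{f=0\}\subset U^{ss}$ has finite image in $Z:=\Spec Q^G$.
\end{enumerate}
Let $\cX:=[U^{ss}/G]$, and let $\MF(\cX,f)$ be the $\ZZ/2$-graded dg category of matrix factorizations of $f$ on $\cX$. As in \cite{BW,KK}, $K_0$ refers to its idempotent completion.

\begin{theorem*}
Assume \ref{as1} and \ref{as2}. For $\alpha\in K_0(\MF(\cX,f))$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\chi(\alpha,\beta)=0$ for all $\beta\in K_0(\MF(\cX,f))$;
\item $\chi(\beta,\alpha)=0$ for all $\beta\in K_0(\MF(\cX,f))$;
\item the periodic cyclic Chern character $\chhp(\alpha)$ is zero;
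\item the image of $\alpha$ in the topological $K$-theory of $\MF(\cX,f)$ is torsion.
\end{enumerate}
\end{theorem*}

For trivial $\theta$ the category is $\MF_G(Q,f)$, and the theorem of \cite{KK} is the case of a finite group acting linearly. The Main Theorem also covers all phases of gauged linear sigma models with compact critical locus, abelian or not, with strictly semistable points allowed. For instance, it applies to every moduli stack of semistable representations of a quiver with a potential whose Jacobi algebra is finite-dimensional.

The finiteness in \ref{as2} holds exactly when the morphism spaces are finite-dimensional (Lemma~\ref{finite}), so it only says that $\chi$ is defined. Reductivity cannot be dropped (Remark~\ref{Ga}). One would also like to allow non-affine $U$. We do not prove this, and the next theorem shows that it would settle the classical conjecture.

\begin{theorem}\label{global}
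The following are equivalent.
\begin{enumerate}
\item Conjecture D holds for all smooth projective complex varieties.
\item Let $G$ be reductive, let $U$ be a smooth $G$-variety which is projective over an affine variety, let $\theta$ be ample, and assume \ref{as2} with $Q=\Gamma(U,\cO_U)$. If $E$ is a matrix factorization on $[U^{ss}/G]$ and $\chi(E,E')=0$ for all matrix factorizations $E'$, then $\chhp(E)=0$.
\end{enumerate}
The conclusion of (2) holds unconditionally if $G$ is trivial and $\dim U\le5$.
\end{theorem}

Unlike the Main Theorem, statement (2) concerns actual matrix factorizations and does not cover the additional classes of the idempotent completion.

\subsection{Outline of paper}
For a non-isolated singularity the vanishing cohomology occupies many degrees, and a polarization is definite only on primitive classes. In \S~\ref{sec:van} we deduce from Saito's theory that the pairing is non-degenerate on algebraic classes, provided that they satisfy the hard Lefschetz theorem. This extends the positivity argument of \cite{BW}. In \S~\ref{sec:eq} we relate this pairing to $\chi$, and we reduce from Artin stacks to Deligne--Mumford stacks and then to their inertia. The Riemann--Roch formula used there is a form of a theorem of Shoemaker \cite{Sh1,Sh2}; see \cite{BvS} for isolated singularities. The relation between categories of singularities and vanishing cycles in \cite{Ef,BRTV} motivates \S~\ref{sec:top}. In \S~\ref{sec:proof} we prove the hard Lefschetz property. The point is that the fibres of a GIT quotient over $Z$ have algebraic pure homology, which forces the inverse of the relative Lefschetz operator to be algebraic. Theorem~\ref{global} is proved in \S~\ref{sec:global}.

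Varieties may be disconnected. Cohomology is taken in the analytic topology, and cohomology and cycles have rational coefficients. A subscript $0$ on a space denotes the zero scheme of $f$, and $i$ is its inclusion.

\section{Vanishing cycles and the polarized mixed Hodge structure}\label{sec:van}

\subsection{Vanishing cohomology}
Let $f$ be a function on a variety $X$, and put $X_\pm:=f^{-1}(\pm\mathbb{R}_{\ge0})$. For a constructible complex $\cK$ let
\[ \phi^\pm\cK:=(R\Gamma_{X_\pm}\cK)|_{X_0}. \]
Each of these is the vanishing cycle functor, normalized to preserve perversity. It commutes with proper direct images. We identify the two by rotating the ray through a half-turn, and write $\phi$ for both. Since $\phi$ is the identity on complexes supported on $X_0$, the map $i_*i^!\cK\to\cK$ induces $i^!\cK\to\phi\cK$. We obtain
\[ v:H^k_{X_0}(X)\longrightarrow\Phi^k(X):=H^k(X_0,\phi\QQ_X). \]
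If $X$ has pure dimension $n$ and quotient singularities, then $H^k_{X_0}(X)=H^{\BM}_{2n-k}(X_0)$. We call the classes of cycles on $X_0$ \emph{algebraic}, and denote their image under $v$ by $A(X)\subset\Phi(X)$. This graded subspace is stable under the cup product $L$ with a fixed ample class.

For the rest of this section we assume
\begin{itemize}
\item[(H)] $X$ is smooth, quasi-projective and of pure dimension $n$, the function $f$ is not identically zero on any component, and the singular locus $C$ of $X_0$ is proper.
\end{itemize}
Then $\phi\QQ_X$ is supported on the compact set $C$. As $X_+\cap X_-=X_0$, there is a cup product $\phi^+\QQ\otimes\phi^-\QQ\to i^!\QQ$. Together with integration it gives a pairing
\begin{equation}\label{pairing}
\langle-,-\rangle:\Phi^k(X)\otimes\Phi^{2n-k}(X)\to H^{2n}_c(X_0,i^!\QQ)\to\QQ,
\end{equation}
for which $L$ is self-adjoint.

\subsection{Polarized mixed Hodge structure on $\Phi(X)$}\label{sec:pmhs}
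By resolution of singularities, $f$ extends to a projective map $\bar f:\bar X\to\A^1$, where $\bar X$ is smooth and contains $X$ as a dense open subset, in such a way that a positive multiple of $L$ extends to an ample class. Put $P^j:=\pH^j(R\bar f_*\QQ[n])$, so that $\Phi^{n+j}(\bar X)=\phi P^j$. A subscript $1$ denotes the unipotent part for the monodromy, and $N$ is the logarithm of the monodromy on that part. We use the following results of Saito.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \cite[Th\'eor\`eme 5.3.1]{Sa1} We have $R\bar f_*\QQ[n]\cong\bigoplus P^j[-j]$, and $P^j$ underlies a pure Hodge module of weight $n+j$. For $j\ge0$ the map $L^j:P^{-j}\to P^j$ is an isomorphism. If $S$ denotes Poincar\'e duality, then $S_j:=S(-,L^j-)$ polarizes $\ker(L^{j+1})\subset P^{-j}$, up to sign.
\item\label{S2} \cite[\S5.2]{Sa1} Let $(P,S')$ be a polarized Hodge module of weight $w$ on $\A^1$. Then $\phi_1P$ is a mixed Hodge structure whose weight filtration is the monodromy filtration of $N$ centred at $w$. The natural isomorphism $\phi_1\mathbb{D}\cong\mathbb{D}\phi_1$, where $\mathbb D$ is Verdier duality, gives a form $\phi_1S'$. Up to sign, it polarizes $\ker(N:\Gr^W_w\to\Gr^W_{w-2})$.
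\item\label{S3} \cite[2.14, 2.23, 2.24]{Sa2} On mixed Hodge modules, $\phi_1$ and the unipotent nearby cycles $\psi_1$ commute with projective direct images. There are triangles
\[ i^*[-1]\to\psi_1\xrightarrow{\can}\phi_1,\qquad i^!\to\phi_1\xrightarrow{\Var}\psi_1(-1), \]
and $N=\can\circ\Var$ on $\phi_1$.
\end{enumerate}
Since $C$ is proper, it is open and closed in the singular locus of $\bar X_0$. Hence $\Phi(X)$ is an orthogonal direct summand of $\Phi(\bar X)$, compatibly with $L$, with $N$ and with the mixed Hodge structures. In particular $L^j:\Phi^{n-j}(X)\to\Phi^{n+j}(X)$ is bijective. Taking closures of cycles shows that $A(X)$ is the projection of $A(\bar X)$.

\begin{definition}
A graded subspace $A\subset A(X)$ is \emph{Lefschetz} if $LA\subset A$ and $L^j:A^{n-j}\to A^{n+j}$ is surjective for all $j\ge0$.
\end{definition}

\begin{proposition}\label{HR}
The pairing \eqref{pairing} is non-degenerate on every Lefschetz subspace.
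\end{proposition}

\begin{proof}
Let $a\in A^{n-j}(X)$ be non-zero and primitive, that is, $j\ge0$ and $L^{j+1}a=0$. Write $n-j=2p$. We claim that $\langle a,L^ja\rangle\ne0$.

The map $v$ is a morphism of mixed Hodge structures into the unipotent part. It commutes with the monodromy, which is trivial on its source. So $a$ is a rational class in $W_{2p}\cap F^p$ with $Na=0$. Its image in $\Gr^W_{2p}$ is non-zero, because $W_{2p-1}\cap F^p$ contains no non-zero rational class. Moreover $a\in\phi_1P$, where $P:=\ker(L^{j+1})\subset P^{-j}$ has weight $2p$. By \ref{S1} and \ref{S2} we get $\phi_1S_j(a,a)\ne0$.

By proper base change, $\langle a,L^ja\rangle$ is obtained, up to sign, from $S_j:P\to\mathbb{D}P$ and the cup product $\phi^+P\otimes\phi^-\mathbb{D}P\to\QQ$ on the line. This cup product is natural in the perverse sheaf $P$. So is the pairing in \ref{S2}, which is perfect. On unipotent parts the two therefore differ by a natural endomorphism of the functor $\phi_1$. Unipotent perverse sheaves on a disc, smooth off the origin, are the same as pairs of vector spaces $\psi_1\rightleftarrows\phi_1$ with $\can\circ\Var$ nilpotent. Hence such an endomorphism is a power series in $N$. Evaluation on a skyscraper sheaf shows that its constant term is non-zero. Since $Na=0$, the claim follows.

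Now let $A$ be Lefschetz and let $0\ne b\in A^k$. The maps $L^j:A^{n-j}\to A^{n+j}$ are bijective, so $b=\sum_rL^ra_r$ with $a_r\in A^{k-2r}$ primitive. Choose $r$ with $L^ra_r\ne0$ and put $j=n-k+2r\ge r$. Then $\langle b,L^{j-r}a_r\rangle=\langle a_r,L^ja_r\rangle\ne0$.
\end{proof}

\begin{lemma}\label{kernel}
If $a\in H^{2p}_{X_0}(X)$ is algebraic and $v(a)=0$, then $a=c\cdot[X_0]$ for some $c\in H^{2p-2}(X_0)$.
\end{lemma}

\begin{proof}
Put $\Psi:=H^{2p-1-n}(X_0,\psi_1\QQ[n])$. By \ref{S3} there are exact sequences of mixed Hodge structures
\begin{gather*}
\Phi_1^{2p-1}(X)\xrightarrow{\Var}\Psi(-1)\xrightarrow{\partial}H^{2p}_{X_0}(X)\xrightarrow{v}\Phi_1^{2p}(X),\\
H^{2p-2}(X_0)\xrightarrow{\mathrm{sp}}\Psi\xrightarrow{\can}\Phi_1^{2p-1}(X).
\end{gather*}
Thus $\can$ induces a morphism
\[ \ker v\cong\coker\Var\longrightarrow\coker\big(N:\Phi^{2p-1}_1(X)\to\Phi^{2p-1}_1(X)(-1)\big). \]
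By \ref{S2} the target has weights at least $2p+1$. Since $a\in W_{2p}$, it maps to zero. So $a=\partial b$ with $\can(b)=0$, and therefore $a=\partial\,\mathrm{sp}(c')$ for some $c'$.

The composite $\partial\circ\mathrm{sp}$ comes from a morphism $\QQ_{X_0}\to i^!\QQ[2]$, so it is the product with a class in $H^2_{X_0}(X)$. By naturality this class is the pull-back under $f$ of the corresponding class for the identity function on $\A^1$. The latter generates $H^2_0(\A^1)$, because there are no vanishing cycles in that case. Finally $f^*[0]=[X_0]$.
\end{proof}

\section{$G$-equivariant theory}\label{sec:eq}

\subsection{$G$-equivariant matrix factorizations}\label{sec:mf}
Let $\cY=[O/G]$, where $O$ is a smooth quasi-projective variety with a linearizable action of a reductive group $G$. Let $f$ be an invariant function which is not identically zero on any component. A matrix factorization is a $\ZZ/2$-graded equivariant vector bundle $E=E^0\oplus E^1$ with an odd equivariant endomorphism $\delta$ such that $\delta^2=f$. The morphism complexes of $\MF(\cY,f)$ are $R\Gamma(\cY,\cH om(E,E'))$. The assignment $E\mapsto\coker(E^1\to E^0)$ identifies $\MF(\cY,f)$, as a $\CC$-linear dg category, with
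\[ \Dsg(\cY_0):=D^b(\cY_0)/\Perf(\cY_0); \]
see \cite{Or2,PV,EP}. So the image of $G_0(\cY_0)\to K_0(\MF(\cY,f))$ consists of the classes of actual matrix factorizations. For $M,M'\in D^b(\cY_0)$ we have
\begin{equation}\label{ext}
\Hom_{\Dsg}(M,M'[k])=\Ext^k_{\cY_0}(M,M')\quad\text{for }k\gg0.
\end{equation}
This is \cite[Proposition 1.21]{Or1}, whose proof applies because $\cY_0$ is Gorenstein, has the resolution property and has finite cohomological dimension. When these spaces are finite-dimensional,
\[ \chi(M,M')=\dim\Ext^{2k}_{\cY_0}(M,M')-\dim\Ext^{2k+1}_{\cY_0}(M,M')\quad\text{for }k\gg0. \]
We extend $\chi$ bilinearly to complex coefficients.

\begin{lemma}\label{finite}
Assume \ref{as1}, and let $f\in Q^G$ be non-constant on every component of $U$. The morphism spaces of $\Dsg(\cX_0)$ are finite-dimensional if and only if the singular locus $C$ of $\cX_0$ has finite image in $Z$.
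\end{lemma}

\begin{proof}
The good quotient $U^{ss}/\!/G$ is projective over $Z$. By \eqref{ext}, the morphism spaces are finite $Q^G$-modules, and their formation commutes with flat base change on $Z$. They vanish away from the image of $C$, which gives one direction. Conversely, suppose that the endomorphism ring of $\cO_C$ is finite-dimensional, where $C$ is reduced. Then $\cO_C$ is perfect over the complement of a finite subset of $Z$. It is not perfect at any generic point of $C$, so $C$ maps into that subset.
\end{proof}

We shall construct functors in the following way; compare \cite{Pre,HL}. The category $D^b(\cY)$ is linear over $\CC[t]$, with $t$ acting by $f$. The category $D^b(\cY_0)$ is that of $\CC[t]/(t)$-modules in $D^b(\cY)$, and $\Perf(\cY_0)$ is the thick subcategory generated by the free modules $i^*M$. So a $\CC[t]$-linear dg functor $D^b(\cY)\to D^b(\cY')$ induces dg functors $D^b(\cY_0)\to D^b(\cY'_0)$ and $\Dsg(\cY_0)\to\Dsg(\cY'_0)$. On $D^b(\cY_0)$ this construction preserves adjunctions and full faithfulness.

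\subsection{Topological $K$-theory and $\chhp$}\label{sec:top}
Blanc \cite[Theorem 1.1]{Bl} constructs a Morita invariant, localizing functor $\Kt$ on $\CC$-linear dg categories, through which the Chern character from $K$-theory to periodic cyclic homology over $\CC$ factors. For a $\ZZ/2$-graded category, the latter homology maps to the $\ZZ/2$-graded periodic cyclic homology, compatibly with Chern characters. Hence $\chhp$ factors through $\Kt_0$.

\begin{definition}
A class $\alpha\in G_0(\cY_0)_\CC$ is \emph{numerically trivial} if $\chi(\alpha,\beta)=0$ for all $\beta\in G_0(\cY_0)$. It is \emph{topologically trivial} if it maps to zero in $\Kt_0(\Dsg(\cY_0))\otimes\CC$. The pair $(\cY,f)$ has \emph{property (D)} if numerically trivial classes are topologically trivial.
\end{definition}

The functors of \S~\ref{sec:mf} preserve topological triviality. We need two comparison theorems for a quasi-projective scheme $T$. First, $\Kt_0(\Perf T)\cong KU^0(T)$, compatibly with pull-back \cite{Bl}. Second, $\Kt_0(D^b(T))\cong KU_0^{\BM}(T)$, compatibly with projective push-forward and with the map from $G_0(T)$ of \cite{BFM}; for smooth $T$ the two isomorphisms correspond under Poincar\'e duality \cite{HLP}.

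Under (H) we have $KU^{\BM}_0(X_0)=KU^0(X,X\setminus X_0)$. We write $\ch:G_0(X_0)\to H^*_{X_0}(X)$ for the Chern character with supports. The homogeneous components of $\ch(\alpha)$ are algebraic, and the classes $\ch(\beta)\,\td(X)$ span the space of algebraic classes \cite{BFM}.

\begin{proposition}\label{toptriv}
Assume (H). If $\alpha\in G_0(X_0)_\CC$ and $v(\ch\,\alpha)=0$, then $\alpha$ is topologically trivial.
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is rational. By resolution of singularities,
\[ [\cO_{X_0}]=\sum_jm_j[Rg_{j*}\cO_{T_j}]\quad\text{in }G_0(X_0), \]
with $T_j$ smooth and $g_j:T_j\to X_0$ projective. By additivity, the map induced on $\Kt_0$ by $-\otimes M:\Perf(X_0)\to D^b(X_0)$ depends only on $[M]\in G_0(X_0)$. So the inclusion $\Perf(X_0)\subset D^b(X_0)$ induces $\sum m_jg_{j*}g_j^*$. By the comparison theorems and the topological projection formula, this is the product with the class of $\cO_{X_0}$.

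Now $\ch(\cO_{X_0})=f^*\ch(\cO_0)=[X_0]$. Hence the Chern character identifies the image of $\Kt_0(\Perf X_0)_\QQ$ in $\Kt_0(D^b(X_0))_\QQ$ with $H^{\mathrm{even}}(X_0)\cdot[X_0]$. By Lemma~\ref{kernel} this image contains $\alpha$, so $\alpha$ vanishes in $\Kt_0(\Dsg(X_0))_\QQ$.
\end{proof}

\subsection{The Hirzebruch--Riemann--Roch formula}
For a cohomology class $x$ of even degrees, let $x^\vee$ be obtained by multiplying its part of degree $2p$ by $(-1)^p$. The next formula, and the use of the operator $\delta+\delta^*$, are found in \cite{Sh2}, where the pairing is defined by a gradient flow. We give a proof for the pairing \eqref{pairing}.

\begin{proposition}\label{RR}
Assume (H). For $\alpha,\beta\in G_0(X_0)$,
\[ \chi(\alpha,\beta)=\big\langle v(\ch\,\alpha)^\vee,\ v(\ch(\beta)\,\td(X))\big\rangle. \]
\end{proposition}

\begin{proof}
The group $G_0(X_0)$ is generated by maximal Cohen--Macaulay sheaves, and these are cokernels of matrix factorizations. So let $\alpha$ and $\beta$ come from $E$ and $E'$, and choose Hermitian metrics.

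Suppose that $(\delta+s\delta^*)e=0$ for some $s\in[0,1]$ and some non-zero vector $e$ in a fibre of $E'$. Then
\[ f|e|^2=(\delta e,\delta^*e)=-s|\delta^*e|^2, \]
so the point lies in $X_-$. If $s=1$ and $f=0$, then $\delta e=\delta^*e=0$. In that case the fibre of $E'$ is not exact, and the point lies in $C$. Thus $(E',\delta+\delta^*)$ defines a topological $K$-theory class with support in a closed subset of $X_-$ which meets $X_0$ only in $C$. Varying $s$, we see that this class agrees with $\beta$ after the support is enlarged to $X_-$. In the same way the dual factorization $E^\vee$ of $-f$ gives a class supported in a subset of $X_+$, which lifts the dual of $\alpha$.

The product of these two classes is $(R,d+d^*)$, where $(R,d):=\cH om(E,E')$ is a two-periodic complex, exact off $C$. By the definition of \eqref{pairing}, it remains to show that
\begin{equation}\label{periodic}
\chi(R\Gamma(X,R))=\int_X\ch(R,d+d^*)\,\td(X).
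\end{equation}
Let $\rho:X'\to X$ be a projective modification by a smooth variety which is an isomorphism off $C$. Since $R\rho_*\cO=\cO$, neither side of \eqref{periodic} changes under pull-back by $\rho$; for the right side use Grothendieck--Riemann--Roch. We may therefore assume that the kernels of $d$ on $X\setminus C$ extend to subbundles $R_0^k\subset R^k$, for $k\in\ZZ/2$. By continuity $d$ induces maps $d_k:R^k/R_0^k\to R_0^{k+1}$, and these are isomorphisms off $C$. Hence $\cH^{k+1}(R)=\coker d_k$.

Splitting $R^k$ orthogonally along $R_0^k$ shows that the class of $(R,d+d^*)$ is $[\coker d_1]-[\coker d_0]$. The left side of \eqref{periodic} is $\chi(\cH^0R)-\chi(\cH^1R)$. So \eqref{periodic} follows from the Riemann--Roch theorem for coherent sheaves with proper support \cite{BFM}.
\end{proof}

\begin{corollary}\label{criterion}
Assume (H). Let $\alpha\in G_0(X_0)_\CC$ be numerically trivial, and suppose that $v(\ch\,\alpha)\in A\otimes\CC$ for a Lefschetz subspace $A$. Then $\alpha$ is topologically trivial.
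\end{corollary}

\begin{proof}
By Proposition~\ref{RR}, the class $v(\ch\,\alpha)^\vee\in A\otimes\CC$ is orthogonal to $A(X)$. It is zero by Proposition~\ref{HR}. Now apply Proposition~\ref{toptriv}.
\end{proof}

\subsection{Windows and the Grothendieck group}\label{sec:win}
Replacing $U$ by $\GL_m\times^GU$, for an embedding $G\subset\GL_m$, changes neither $\cX$ nor $Z$. In this subsection and the next we assume $G=\GL_m$.

We recall the theorem of Halpern-Leistner \cite[Theorem 1.1 and \S2]{HL}. Let $O$ be an invariant open subset of a smooth quasi-projective $G$-variety $\bar O$, whose complement has a Kempf--Ness stratification. Each stratum comes with a one-parameter subgroup $\lambda$ and a locus of $\lambda$-fixed points. Let $e_\lambda$ be the sum of the absolute values of the negative weights of $\lambda$ on the tangent space of $\bar O$ at such a point, minus the corresponding sum for the Lie algebra of $G$. Choose an integer $w_\lambda$ for each stratum. The \emph{window} is the full subcategory of $D^b([\bar O/G])$ of complexes whose derived fibres along these loci have weights in $[w_\lambda,w_\lambda+e_\lambda)$. The theorem says that restriction is an equivalence from the window to $D^b([O/G])$. Its inverse is a fully faithful functor
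\[ \omega:D^b([O/G])\to D^b([\bar O/G]), \]
which is $\CC[t]$-linear for any invariant function on $\bar O$.

The following lemma extends the use of henselization in \cite{BW,BWidem}.

\begin{lemma}\label{etale}
Assume \ref{as1} and \ref{as2}, and let $\alpha\in K_0(\MF(\cX,f))$. There is an affine \'etale $Z'\to Z$ such that $\cX':=\cX\times_ZZ'$ again satisfies \ref{as1} and \ref{as2}, the pull-back $\Dsg(\cX_0)\to\Dsg(\cX'_0)$ is a Morita equivalence, and the pull-back of $\alpha$ comes from $G_0(\cX'_0)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset Z$ be the image of the singular locus. Consider the affine \'etale maps $Z'\to Z$ for which the preimage of $\Sigma$ maps bijectively to $\Sigma$. Invariants and semistability commute with this base change, so \ref{as1} and \ref{as2} persist. The morphism spaces have finite length and are supported on $\Sigma$, so pull-back is fully faithful.

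Let $M\in D^b(\cX'_0)$. Choose elements of $Q^G$, with common zero set $\Sigma$, which annihilate the identity of $M$ in $\Dsg(\cX_0')$. In that category $M$ is a summand of its tensor product with their Koszul complex. The cohomology sheaves of this tensor product are supported over $\Sigma$, so they come from $\cX_0$. This proves the Morita equivalence.

Represent $\alpha$ by an object of $\Dsg(\cX_0)$ with an idempotent endomorphism, and apply a window functor $\omega$ for $U^{ss}\subset U$. We obtain an equivariant factorization $E$ by finite projective $Q$-modules, with an endomorphism $e$ which is idempotent up to homotopy. The closed equivariant endomorphisms of $E$ of degree zero form a finite $Q^G$-algebra, which surjects onto their homotopy classes.

The colimit of the rings $\cO(Z')$ is a finite product of henselian local rings. Over such a ring idempotents lift along surjections of finite algebras: the subalgebra generated by any lift is commutative and finite, hence a product of local rings. So $e$ is homotopic to a strict idempotent over some $Z'$. Its image is a matrix factorization whose restriction to $\cX'$ represents $\alpha$.
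\end{proof}

\subsection{Approximation by Deligne--Mumford stacks}
Approximation of quotient stacks by proper maps is used in \cite{DM}, and the removal of strictly semistable points by a flag variety goes back to \cite{Th}. We need a version which retains a given object.

\begin{proposition}\label{approx}
Let $M\in D^b(\cX_0)$. There are a variety $\FF$ of complete flags in a representation of $G$ and an invariant open subset $O\subset U^{ss}\times\FF$ with the following properties.
\begin{enumerate}
\item $\cY:=[O/G]$ is a separated Deligne--Mumford stack whose coarse space is projective over $Z$.
\item Let $\rho:\cY\to\cX$ be the projection. There is a $\CC[t]$-linear dg functor $\Theta:D^b(\cY)\to D^b(\cX)$ such that $\Theta\rho^*M\cong M$ and, for all $M'\in D^b(\cY_0)$,
\[ \Ext^*_{\cY_0}(\rho^*M,M')\cong\Ext^*_{\cX_0}(M,\Theta M'). \]
\end{enumerate}
\end{proposition}

\begin{proof}
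For a one-parameter subgroup $\lambda$ with weights $\lambda_1,\dots,\lambda_m$ on $\CC^m$, put $|\lambda|:=\max|\lambda_a|$. Fix a maximal torus $T$. On any $G$-variety only finitely many subtori occur as identity components of stabilizers in $T$, and each has finitely many fixed components. Represent $i_*M$ by a bounded complex of equivariant vector bundles. It follows that there is an integer $c\ge0$ such that, for every $\lambda$, the weights of $i_*M$ at $\lambda$-fixed points lie in $[-c|\lambda|,c|\lambda|]$.

Choose an integer $\ell$ with $\ell/2-m^2\ge2c+1$. Let $W:=(\CC^m\oplus(\CC^m)^*)^{\oplus\ell}$ and $r:=\dim W$. Let $\FF$ be the variety of complete flags $W_\bullet$ in $W$. Choose rational numbers
\[ 1=\mu_1>\mu_2>\dots>\mu_r,\qquad\sum_{k\ge2}|\mu_k|<\tfrac12, \]
and consider the ample $\QQ$-line bundle $\bigotimes_k(W_k/W_{k-1})^{-\mu_k}$. Let $O\subset U^{ss}\times\FF$ be its semistable locus relative to the good quotient $U^{ss}/\!/G$. Over an affine open subset of this quotient, $U^{ss}\times\FF$ is projective over an affine variety. The resulting Kempf--Ness strata glue, since the optimal destabilizing subgroup of a point depends only on the fibre containing it. The quotient $O/\!/G$ is projective over $U^{ss}/\!/G$, hence over $Z$.

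Let $T'\ne1$ be one of the finitely many subtori above for $U^{ss}\times\FF$. Its weights $\chi_1,\dots,\chi_r$ on $W$ are not all zero. So for general $\mu$ we have $\sum\mu_k\chi_k\ne0$, for every such $T'$ and every ordering of its weights. Then no point of $O$ is fixed by a non-trivial torus. Closed orbits in $O$ have reductive stabilizers, which must therefore be finite. Thus all points of $O$ are stable, and (1) follows.

Consider an unstable stratum, with one-parameter subgroup $\lambda$. Let $b_k$ be the weight of $\lambda$ on $W_k/W_{k-1}$ at a point of its fixed locus. Instability means $\sum\mu_kb_k>0$. As $|b_k|\le|\lambda|$, this gives $b_1>-|\lambda|/2$. The weight $-|\lambda|$ occurs in $W$ at least $\ell$ times. Hence the quotient $\Hom(W_1,W/W_1)$ of the tangent space has at least $\ell$ weights below $-|\lambda|/2$. The Lie algebra contributes at most $m^2|\lambda|$ to the definition of $e_\lambda$. Therefore
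\[ e_\lambda\ge(\ell/2-m^2)|\lambda|>2c|\lambda|. \]
Take $w_\lambda=-c|\lambda|$, and let $\mathrm{pr}:[U^{ss}\times\FF/G]\to\cX$ be the projection. Then $\mathrm{pr}^*i_*M$ lies in the window, so $\omega\rho^*M\cong\mathrm{pr}^*M$. Put $\Theta:=R\mathrm{pr}_*\circ\omega$. Since $R\Gamma(\FF,\cO)=\CC$, we have $\Theta\rho^*M\cong M$. Finally, full faithfulness of $\omega$ and adjunction give
\[ \Ext^*(\rho^*M,M')=\Ext^*(\mathrm{pr}^*M,\omega M')=\Ext^*(M,\Theta M').\qedhere \]
\end{proof}

\subsection{The inertia stack}\label{sec:inertia}
Let $\cY=[O/G]$ be as in \S~\ref{sec:mf}, and suppose that it is a separated Deligne--Mumford stack with quasi-projective coarse space. Its inertia stack is
\[ p:\cI=\coprod_{[h]}[O^h/G_h]\to\cY, \]
where $G_h$ is the centralizer of $h$. Let $Y$ be the coarse space of $\cI$. Assume that the singular locus of $\cY_0$ is proper and that $f$ is not identically zero on any component of $\cI$. At a point of $O^h$ the covector $df$ is $h$-invariant, so it vanishes if its restriction to $O^h$ does. Hence the singular locus of $\cI_0$ is proper as well.

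By \cite{KV} there is a finite flat surjection $q:X\to\cI$ from a smooth quasi-projective variety. It is constructed as a general complete intersection in the representable locus of a stack which is smooth and projective over $\cI$. By Bertini's theorem we may also assume that $X_0$ is smooth over the smooth locus of $\cI_0$. Then the preimage of each connected component of $Y$ satisfies (H). We also write $q$ for the map $X\to Y$.

\begin{proposition}\label{inertia}
Suppose that for each connected component $Y'$ of $Y$, with preimage $X'\subset X$, the space $q^*A(Y')$ is contained in a Lefschetz subspace of $A(X')$. Then $(\cY,f)$ has property (D).
\end{proposition}

\begin{proof}
A complex $M$ on $\cI$ splits into eigen-summands $M_\zeta$ for the tautological automorphism. Put $\tau[M]:=\sum\zeta[M_\zeta]$. This defines a ring automorphism $\tau$ of $K_0(\cI)_\CC$ and a compatible automorphism of the module $G_0(\cI_0)_\CC$. Both $\tau$ and $\tau^{-1}$ are linear combinations of the self-adjoint functors $M\mapsto M_\zeta$.

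We use the localization theorem of Edidin and Graham \cite{EG1,EG2}. The ring $K_0(\cI)_\CC$ has a direct factor $K'$ which the Chern character maps isomorphically onto the Chow ring of $\cI$ with complex coefficients, and $p_*\tau^{-1}:K'\to K_0(\cY)_\CC$ is bijective. Write $1=p_*\tau^{-1}\gamma_0$ with $\gamma_0\in K'$. The bundle $q_*\cO_X$ has positive rank, so it acts invertibly on $K'$. Hence $\gamma_0=q_*\gamma$ for some $\gamma\in K_0(X)_\CC$.

Let $\alpha\in G_0(\cY_0)_\CC$ be numerically trivial, and put $\alpha':=q^*\tau p^*\alpha$. The projection formula gives
\begin{equation}\label{recover}
p_*\tau^{-1}q_*(\gamma\cdot\alpha')=p_*\tau^{-1}(\gamma_0\cdot\tau p^*\alpha)=(p_*\tau^{-1}\gamma_0)\cdot\alpha=\alpha.
\end{equation}
By adjunction $\chi(\alpha',\beta)=\chi(\alpha,p_*\tau q_*\beta)=0$ for all $\beta\in G_0(X_0)$.

The class $\ch(\alpha')$ is the pull-back of $\ch(\tau p^*\alpha)\in H^*_{Y_0}(Y)\otimes\CC$. The latter is algebraic, because on each component it is a multiple of $q_*\ch(\alpha')$. So Corollary~\ref{criterion} applies on each $X'$ and shows that $\alpha'$ is topologically trivial. By \eqref{recover}, $\alpha$ is obtained from $\alpha'$ by a linear combination of $\CC[t]$-linear dg functors. Hence it is topologically trivial too.
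\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For a projective variety $F$, the group $H_k(F)$ has weights at least $-k$. We call $\bigoplus_kW_{-k}H_k(F)$ the \emph{pure homology} of $F$.

\begin{lemma}\label{fibres}
Let a reductive group $G$ act on a smooth affine variety $U$. Let $\FF$ be a disjoint union of products of varieties of complete flags in representations of $G$. Let $O\subset U\times\FF$ be an invariant open subset such that $[O/G]$ is a separated Deligne--Mumford stack whose coarse space $Y$ is projective over $Z=U/\!/G$. Then the pure homology of every fibre $F$ of $Y\to Z$ is spanned by algebraic cycles.
\end{lemma}

\begin{proof}
By Luna's slice theorem \cite{Luna}, the reduced fibre of $U\to Z$ over the given point is $G\times^H\mathcal N$. Here $H$ is reductive and $\mathcal N$ is the null cone of a representation $V$ of $H$. Let $B$ be a Borel subgroup of the identity component of $H$. For a dominant one-parameter subgroup of $B$, the sum $V'$ of the positive weight spaces of $V$ is $B$-stable. Only finitely many such $V'$ occur, and by the Hilbert--Mumford criterion the sets $H\cdot V'$ cover $\mathcal N$.

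The map $[V'/B]\to[U/G]$ is representable and proper. Its base change to $[O/G]$ is
\[ \cT:=[O'/B],\qquad O':=O\cap(V'\times\FF). \]
This stack is smooth, and it is proper over $Z$ with image at most a point. So $\cT$ is a smooth proper Deligne--Mumford stack, and $H^k(\cT)=H^k_B(O')$ is pure of weight $k$.

Restriction to an open subset of a smooth variety is surjective on the lowest weight part of cohomology \cite[3.2.17]{De2}. Apply this to finite-dimensional approximations of the Borel construction. It shows that
\[ H^*_B(\FF)=H^*_B(V'\times\FF)\longrightarrow H^*(\cT) \]
is surjective. On each component of $\FF$, the source is generated by first Chern classes of equivariant line bundles. By Poincar\'e duality, $H_*(\cT)$ is spanned by algebraic cycles. The finitely many stacks $\cT$ cover $F$, so their homology surjects onto the pure homology of $F$ \cite[8.2.5]{De3}.
\end{proof}

Let $Y$ be the coarse space of a connected, smooth, separated Deligne--Mumford stack of dimension $n$. Let $\pi:Y\to Z$ be a projective map to an affine variety, and put $\cK:=R\pi_*\QQ_Y[n]$. Since $Y$ is a rational homology manifold,
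\[ \Hom(\cK,\cK[e])=H^{\BM}_{2n-e}(Y\times_ZY). \]
For closed $Z'\subset Z$, the induced action on $H^{\BM}_*(\pi^{-1}Z')$ is convolution; see \cite[\S8.6]{CG} and \cite{CH}. Convolution with an algebraic cycle preserves algebraic classes, by intersection theory on $Y$ with rational coefficients \cite{Vi}.

The next theorem implies the relative Lefschetz standard conjecture for $\pi$; compare \cite{ACLS}. The induction on supports follows Corti and Hanamura \cite{CH}, who assume the standard conjectures.

\begin{theorem}\label{relative}
Suppose that the pure homology of every fibre of $\pi$ is spanned by algebraic cycles. Then every homogeneous endomorphism of the graded perverse sheaf $\bigoplus_k\pH^k\cK$ is induced by an algebraic cycle on $Y\times_ZY$.
\end{theorem}

\begin{proof}
By the decomposition theorem for Hodge modules \cite{Sa1,Sa2}, we can fix an isomorphism
\[ \cK\cong\bigoplus_{S,k}\mathrm{IC}_S(\cL_S^k)[-k]. \]
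Here $S$ runs over finitely many irreducible closed subsets of $Z$, and $\cL^k_S$ is a variation of Hodge structure of weight $n+k-\dim S$ on a dense open subset of $S$. An endomorphism as in the statement is a family of endomorphisms $\xi_S$ of the graded local systems $\cL_S$. A cycle supported over $S$ acts by zero on $\cL_{S'}$ unless $S'\subset S$. By descending induction on the supports, it suffices to realize a single $\xi_S$ by a cycle on $Y_S\times_SY_S$, where $Y_S:=\pi^{-1}S$.

Since we can take closures of cycles, we may remove from $Z$ a nowhere dense closed subset of $S$. So assume that $S$ is smooth of dimension $d$, that $\cL_S$ is defined on all of $S$, and that $Y_S\to S$ is topologically locally trivial, with fibres $F_s$. Let $\iota:S\to Z$ be the inclusion. A Borel--Moore class $\gamma$ on $Y_S\times_SY_S$ is the same as a morphism $\iota^*\cK\to\iota^!\cK[e]$, and it acts on $\cK$ through the adjunction maps. Up to shift and twist, the stalks of $\iota^*\cK$ and $\iota^!\cK$ at $s$ are $H^*(F_s)$ and $H_*(F_s)$. The map between them is given by the restriction $\gamma_s\in H_*(F_s\times F_s)$.

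The summand $\cL^k_{S,s}$ occurs in $H^{n+k-d}(F_s)$ with weight $n+k-d$. After the twist it occurs in $H_{n-k-d}(F_s)$ with weight $-(n-k-d)$. Consequently the composite
\[ H^*(F_s)\to\cL_{S,s}\xrightarrow{\xi_S}\cL_{S,s}\to H_*(F_s) \]
is a flat section $\tilde\xi$ of the local system $H_*(F_s)\otimes H_*(F_s)$, with values in the tensor square of the pure homology. By hypothesis $\tilde\xi_s$ is the class of a cycle for every $s$.

The relative Hilbert scheme of $Y_S\times_SY_S$ over $S$ and its fibre powers have countably many components. So for very general $s$, the subvarieties in a cycle representing $\tilde\xi_s$ move in a flat family over an irreducible variety dominating $S$. The class of this family of cycles is a flat section. It agrees with $\tilde\xi$ at one point, hence everywhere. Restrict the family to a subvariety which is generically finite over $S$, push it forward, and divide by the degree. We obtain a cycle $\gamma$ with $\gamma_s=\tilde\xi_s$ for general $s$. It induces $\xi_S$.
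\end{proof}

\begin{corollary}\label{lefschetz}
In the situation of Theorem~\ref{relative}, let $f$ be a function on $Z$ such that $\phi\QQ_Y$ has proper support. Then $L^j:A^{n-j}(Y)\to A^{n+j}(Y)$ is surjective for all $j\ge0$.
\end{corollary}

\begin{proof}
As $Z$ is affine, $\phi\cK=R\pi_*\phi\QQ_Y[n]$ has finite support. Since $\phi$ preserves perversity, it follows that
\[ \Phi^{n+k}(Y)=H^0\big(Z_0,\phi(\pH^k\cK)\big). \]
So the action of a morphism $\cK\to\cK[e]$ on $\Phi(Y)$ depends only on its action on perverse cohomology. By the relative hard Lefschetz theorem, $L^j:\pH^{-j}\cK\to\pH^j\cK$ is invertible. By Theorem~\ref{relative} its inverse is induced by a cycle $\gamma$. If $a\in H^{n+j}_{Y_0}(Y)$ is algebraic, then so is $\gamma(a)$. The naturality of $v$ gives $L^jv(\gamma(a))=v(a)$.
\end{proof}

\begin{theorem}\label{main}
Under \ref{as1} and \ref{as2}, conditions (a)--(d) of the Main Theorem are equivalent.
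\end{theorem}

\begin{proof}
(a)$\Rightarrow$(d). Both conditions are invariant under Morita equivalences of $\CC$-linear dg categories. As in \S~\ref{sec:win}, assume $G=\GL_m$. By Kn\"orrer periodicity \cite[Theorem 1.2]{Hir} we may replace $(U,f)$ by $(U\times\A^2,f+xy)$, where $G$ acts trivially on $\A^2$. Then $f$ is non-constant on every component of $U^h$, for every $h\in G$ of finite order. This property is preserved by \'etale base change on $Z$. By Lemma~\ref{etale} we may therefore assume in addition that $\alpha=[M]$ with $M\in D^b(\cX_0)$.

Take $\rho:\cY=[O/G]\to\cX$ and $\Theta$ as in Proposition~\ref{approx}. The map $\rho$ is smooth, so the singular locus of $\cY_0$ lies over a finite subset of $Z$ and is proper. Thus we are in the situation of \S~\ref{sec:inertia}.

We show that $(\cY,f)$ has property (D). The inertia stack is the union of the stacks $[O^h/G_h]$, and $O^h$ is open in $U^h\times\FF^h$. Here $U^h$ is smooth and affine, and $\FF^h$ is a disjoint union of products of the flag varieties of the eigenspaces of $h$. The coarse space of $[O^h/G_h]$ is finite over that of $\cY$. So it is projective over $Z$, and hence over $U^h/\!/G_h$. By Lemma~\ref{fibres}, each of its connected components $Y'$ satisfies the hypothesis of Theorem~\ref{relative} over $U^h/\!/G_h$.

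The sheaf $\QQ_{Y'}$ is a summand of $q_*\QQ_{X'}$, so $\phi\QQ_{Y'}$ has proper support. By Corollary~\ref{lefschetz}, $q^*A(Y')$ is a Lefschetz subspace of $A(X')$ for the pull-back of an ample class. Proposition~\ref{inertia} now gives property (D).

For $M'\in D^b(\cY_0)$ we have $\chi(\rho^*M,M')=\chi(M,\Theta M')=0$, by Proposition~\ref{approx} and \eqref{ext}. So $[\rho^*M]$ is numerically trivial, and hence topologically trivial. Therefore $\alpha=[\Theta\rho^*M]$ is topologically trivial, which is (d).

(d)$\Rightarrow$(c). The map $\chhp$ factors through $\Kt_0$ and takes values in a complex vector space.

(c)$\Rightarrow$(b). For an object $E$ of the idempotent completion, $\Hom(E,-)$ is a dg functor to $\ZZ/2$-graded complexes with finite-dimensional cohomology. The Chern character of such a complex is its Euler characteristic. By naturality, this functor sends $\chhp(\alpha)$ to $\chi(E,\alpha)$.

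(b)$\Rightarrow$(a). The duality $M\mapsto M^*:=R\cH om(M,\cO_{\cX_0})$ is an anti-autoequivalence of $\Dsg(\cX_0)$, so $\chi(\beta,\alpha)=\chi(\alpha^*,\beta^*)$. If $\alpha$ satisfies (b), then $\alpha^*$ satisfies (a). By the implications already proved, $\alpha^*$ satisfies (b). Hence $\alpha$ satisfies (a).
\end{proof}

\begin{Rmk}\label{Ga}
The Main Theorem fails for the additive group $\mathbb{G}_a$ acting trivially on $\A^2$, with $f=xy$. In the derived category of equivariant factorizations, a morphism complex is the fibre of an endomorphism of the non-equivariant morphism complex. The latter has finite-dimensional cohomology, so $\chi$ is defined and vanishes identically. However, the factorization $E=(x,y)$ has $\chi(E,E)=1$ once the group is forgotten. Hence $\chhp(E)\ne0$.
\end{Rmk}

\section{The global case}\label{sec:global}

\begin{lemma}\label{classical}
Assume (H). If conjecture D holds for smooth projective varieties of dimension $n-1$, then $A(X)$ is Lefschetz.
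\end{lemma}

\begin{proof}
Since $A(X)$ is the projection of $A(\bar X)$, we may assume that $f:X\to\A^1$ is projective. As $L^j$ is injective on $A^{n-j}(X)$, it suffices to prove $\dim A^{n-j}(X)=\dim A^{n+j}(X)$. This will follow if \eqref{pairing} is non-degenerate on $A(X)$.

The image $\Phi'$ of $v$ is $\bigoplus_jH^0(i^!P^j)$, the sum of the summands of the $P^j$ supported at $0$. It is pure of weight $k$ in degree $k$. Poincar\'e duality respects the decomposition by supports, so \eqref{pairing} is non-degenerate on $\Phi'$.

Let $g:T\to X$ be the disjoint union of resolutions of the components of $X_0$. The image of $g_*:H^{k-2}(T)\to H^k_{X_0}(X)$ is $W_k$. By strictness, $vg_*$ maps onto $\Phi'$. For $a\in H^*_{X_0}(X)$ and $b\in H^*(T)$ we have
\[ \langle v(a),v(g_*b)\rangle=\int_Tg^*a\cdot b. \]
Suppose that $a$ is algebraic and that $v(a)$ is orthogonal to $A(X)$. Then $g^*a$ is a numerically trivial algebraic class on $T$, so it is zero. Hence $v(a)$ is orthogonal to $\Phi'$, and $v(a)=0$.
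\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Assume (1). The passage to $\GL_m$, Kn\"orrer periodicity and the proof of Proposition~\ref{approx} do not require $U$ to be affine. They use only that $U^{ss}$ is smooth and quasi-projective, with a good quotient which is projective over $Z$. Lemma~\ref{etale} is not needed, since $E$ is an actual factorization. As in the proof of Theorem~\ref{main}, we are reduced to property (D) for a stack as in \S~\ref{sec:inertia}. This follows from Proposition~\ref{inertia} and Lemma~\ref{classical}.

If $G$ is trivial and $\dim U\le5$, then each component of $U$ satisfies (H). Lemma~\ref{classical} applies by \cite{Lie}, and we conclude by Corollary~\ref{criterion}.

Conversely, assume (2), and let $T$ be smooth and projective. Take $G$ trivial, $U=T\times\A^2$ and $f=xy$. By Kn\"orrer periodicity \cite{Pre}, $\MF(U,f)$ is equivalent to the category of two-periodic complexes of vector bundles on $T$. Its periodic cyclic homology is the periodized de Rham cohomology of $T$, with the usual Chern character on vector bundles \cite{Ef}. Let $a\in K_0(T)$ be numerically trivial, and let $E$ be a two-periodic complex with zero differential and $[E^0]-[E^1]=a$. For every two-periodic complex $E'$,
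\[ \chi(E,E')=\chi_T\big(a,[\cH^0E']-[\cH^1E']\big)=0. \]
By (2) we get $\chhp(E)=0$, that is, $\ch(a)=0$. This is conjecture D for $T$.
\end{proof}

\end{document}
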